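\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\numberwithin{equation}{section}

\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Pointwise rotation by length and area]{A short proof of the pointwise
rotation bound for mappings with exponentially integrable distortion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mappings of finite distortion, rotation, exponentially integrable
distortion, length--area method}

\begin{abstract}
We give a short proof of Hitruhin's bound for the pointwise rotation of
homeomorphisms with $p$-exponentially integrable distortion. It consists of one
length--area estimate for $\log f$. A second estimate of the same kind shows
that the best constant in the bound is $\frac{1}{2p}$, as Hitruhin expected.
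\end{abstract}

\maketitle

\section{Introduction}\label{INTRO}

A $K$-quasiconformal mapping $f:\C\to\C$ which fixes $0$ and $1$ can compress
and rotate only at a limited rate near the origin. The compression is governed
by the classical bound $|f(z)|\geq |z|^K/c_K$ for $|z|\le 1$. For the rotation,
Astala, Iwaniec, Prause and Saksman \cite{AIPS} proved that
\[
|\arg f(r)|\leq \frac12\left(K-\frac1K\right)\log\frac1r+c_K,\qquad 0<r<1.
\]

Suppose now that the distortion $K_f$ is allowed to be unbounded, subject to
$e^{pK_f}\in L^1_{\mathrm{loc}}(\C)$. In this class the compression was
estimated by Herron and Koskela \cite{HK}, who showed that
\begin{equation}\label{compression}
|f(z)|\geq \exp\left(-\frac{c}{p}\log^2\frac1{|z|}\right)
\end{equation}
for small $z$. The rotation was estimated by Hitruhin
\cite[Theorem 1.1]{H1}, and the purpose of this note is to give a simpler proof
of his theorem.

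\begin{theorem}[Hitruhin]\label{main}
There is an absolute constant $c$ with the following property. Let $p>0$, and
let $f:\C\to\C$ be a homeomorphism of finite distortion with
$e^{pK_f}\in L^1_{\mathrm{loc}}(\C)$, $f(0)=0$ and $f(1)=1$. Then for some
$\epsilon_f>0$ we have
\begin{equation}\label{rotation}
|\arg f(z)|\leq \frac{c}{p}\log^2\frac1{|z|},\qquad 0<|z|<\epsilon_f.
\end{equation}
\end{theorem}

The proof in \cite{H1} counts how many times the images of two line segments
cross each ray from the origin, and converts this count into a lower bound for
the modulus of a path family. It then needs two substantial theorems: the
weighted modulus inequality of Koskela and Onninen \cite{KO}, and the
compression bound \eqref{compression}. The later rotation estimates in
\cite{H2,H3,CHS,HS} are obtained by the same scheme.

We use neither of these theorems, and we count no crossings. Instead we
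estimate $|\log f|$, that is, compression and rotation together. Because $f$ is
injective, the image of a sector under $\log f$ meets each vertical line in a
set of length at most $2\pi$. Thus the part of the image within distance $D$ of
a point has area of order at most $D$, rather than $D^2$. One application of
the Cauchy--Schwarz inequality turns this gain into a bound for the oscillation
of $\log f$ (Lemma \ref{key}), and both \eqref{rotation} and
\eqref{compression} follow at once with $c=13$. From the theory of Sobolev
mappings we need only absolute continuity on lines and the change of variables
inequality.

Examples in \cite{H1} show that \eqref{rotation} fails for $c<\frac12$, and it
is suggested there that $\frac12$ is the true value. The best constant is still
listed as unknown in \cite{H3}. It can be found with little extra work. The
following statement is not needed for Theorem \ref{main}.

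\begin{theorem}\label{sharp}
Let $f$ be as in Theorem \ref{main}, and write $L=\log\frac1{|z|}$ and
$\Lambda=\frac{1}{2p}(L^2-L\log L)$. There is a constant $C$, depending on $f$
and $p$, such that
\begin{equation}\label{disc}
|\log f(z)+\Lambda|\leq \Lambda+CL
\end{equation}
for all small $z\neq0$. Consequently \eqref{rotation} holds with $c=\frac12$
and \eqref{compression} holds with $c=1$. Neither constant can be decreased.
\end{theorem}

The tools are classical. The length--area method goes back to Gr\"otzsch, and
bounding the oscillation inside a curve by the length of its image is the usual
way to treat monotone Sobolev mappings. The method has been applied to the
rotation of mappings between annuli by Gutlyanski\u{\i} and Martio \cite{GM}
and by Balogh, F\"assler and Platis \cite{BFP}, and our proof of Theorem
\ref{sharp} is close in spirit to these works. For quasiconformal mappings,
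stretching and rotation were estimated jointly in \cite{AIPS}, where the
admissible exponents form a disc as in \eqref{disc}, and by Shishikura
\cite{S}, who used cross-ratios.

\section{Definitions and prerequisites}\label{PRE}

A sense-preserving homeomorphism $f\in W^{1,1}_{\mathrm{loc}}(\C)$ has
\emph{finite distortion} if its Jacobian $J_f$ is locally integrable and
$|Df|^2\leq K_fJ_f$ almost everywhere for some measurable function
$K_f:\C\to[1,\infty)$. Here $|Df|$ is the operator norm, and $K_f$ is taken as
small as possible. We use two textbook facts about a continuous mapping
$F\in W^{1,1}_{\mathrm{loc}}(\C)$; see \cite[Appendix A]{HeK} or
\cite[Chapter 3]{AIM}.
\begin{itemize}
\item[(a)] $F$ is locally absolutely continuous on almost every horizontal line
and on almost every vertical line.
\item[(b)] If $F$ is injective on an open set $U$ and $\psi\geq0$ is a Borel
function, then $\int_U\psi(F)\,|J_F|\leq\int_{F(U)}\psi$.
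\end{itemize}
Integrals over planar sets are taken with respect to area, and all rectangles
have sides parallel to the axes.

From now on $f$ is as in Theorem \ref{main}. We pass to logarithmic
coordinates. Write $z=e^{-\zeta}$ with $\zeta=s+i\theta$, and let $F:\C\to\C$
be the continuous mapping determined by
\[
e^{-F(\zeta)}=f(e^{-\zeta}),\qquad F(0)=0.
\]
By $\log f(z)$ we mean $-F(\zeta)$ with $-\pi\leq\theta<\pi$, and $\arg f(z)$
is its imaginary part. This is the branch that vanishes at $1$ and is
continuous along each ray from the origin, so it records the winding of the
image of the ray. Changing the branch by a bounded amount affects none of the
results.

Locally $F$ is $f$ composed on both sides with conformal mappings. Hence $F$ is
an open mapping, it belongs to $W^{1,1}_{\mathrm{loc}}(\C)$, and
\[
|DF|^2\leq KJ_F\quad\text{almost everywhere, where } K(\zeta)=K_f(e^{-\zeta}).
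\]

Let $R$ be a rectangle of height $h\leq2\pi$. The two hypotheses on $f$,
injectivity and exponential integrability, give one inequality each on $R$.

First, $e^{-F}$ is injective on the interior $U$ of $R$. So $F$ is injective on
$U$, and no two points of $F(U)$ differ by a nonzero integer multiple of
$2\pi i$. Each vertical line therefore meets $F(U)$ in a set of length at most
$2\pi$. By (b) and Fubini's theorem, every Borel function $\phi\geq0$ on $\R$
satisfies
\begin{equation}\label{area}
\int_R\phi(\re F)\,J_F\leq 2\pi\int_{\R}\phi(u)\,du.
\end{equation}

Second, suppose that $s$ ranges over $[a,b]$ in $R$, where $a\geq-1$. The
substitution $z=e^{-\zeta}$ has Jacobian $e^{-2s}$, so
\[
\int_Re^{pK-2s}\leq I:=\int_{|z|<e}e^{pK_f}<\infty.
\]
Since $x\leq e^x$, we have $pK\leq 2s+e^{pK-2s}$, and thus
\begin{equation}\label{mean}
p\int_RK\leq h(b^2-a^2)+I.
\end{equation}

\section{Proofs}\label{PROOFS}

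For a horizontal or vertical closed segment $S$ and $t>0$, let $S_t$ be the
rectangle $S+[-t,t]+i[-t,t]$. Theorem \ref{main} uses only the horizontal case
of the following lemma.

\begin{lemma}\label{key}
If $S$ is a horizontal segment, or a vertical segment of length at most $\pi$,
then
\[
\diam F(S)\leq 2\pi\int_{S_1}K.
\]
\end{lemma}

\begin{proof}
We may assume that $D=\diam F(S)>0$. Fix a point $\zeta_0\in S$ and put
\[
\rho(\zeta)=\frac{1}{\max\{D,\,|\re F(\zeta)-\re F(\zeta_0)|\}}.
\]
The height of $S_1$ is less than $2\pi$, so \eqref{area} gives
\[
\int_{S_1}\rho^2J_F\leq 2\pi\int_{\R}\frac{du}{\max\{D,|u|\}^2}=\frac{8\pi}{D}.
\]

Let $0<t<1$ and $d=\diam F(S_t)$. Then $d\geq D$, and so $\rho\geq1/d$ on
$S_t$. The diameter of the compact set $F(S_t)$ is attained at two of its
boundary points. As $F$ is open, these lie on the closed curve
$F(\partial S_t)$, whose length is therefore at least $2d$. By (a),
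\[
\int_{\partial S_t}\rho\,|DF|\,|d\zeta|\geq2\qquad\text{for almost every } t\in(0,1).
\]
Integrating in $t$ and using the Cauchy--Schwarz inequality, we get
\[
4\leq\left(\int_{S_1}\rho\,|DF|\right)^2
\leq\int_{S_1}K\cdot\int_{S_1}\rho^2J_F\leq\frac{8\pi}{D}\int_{S_1}K.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $z=e^{-L-i\theta}$ with $L>0$ and $-\pi\leq\theta<\pi$. Apply Lemma
\ref{key} to $S=[i\theta,L+i\theta]$, and \eqref{mean} to $S_1$, for which
$a=-1$, $b=L+1$ and $h=2$. This gives
\begin{equation}\label{crude}
|\log f(z)|=|F(L+i\theta)|\leq \max_{|t|\leq\pi}|F(it)|
+\frac{2\pi}{p}\left(2L^2+4L+I\right).
\end{equation}
Since $4\pi<13$, the right-hand side is at most $\frac{13}{p}L^2$ for large
$L$. Taking the imaginary part of $\log f(z)$ proves \eqref{rotation}, and
taking the real part proves \eqref{compression}.
\end{proof}

Theorem \ref{main} is now proved, and we turn to the best constants. The
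vertical case of Lemma \ref{key} shows that $\log f$ varies little on circles
about the origin. This allows us to run the length--area argument on a whole
annulus, as if $f$ mapped circles to circles.

\begin{proof}[Proof of Theorem \ref{sharp}]
Let $L=\log\frac1{|z|}$ be large, and put $W=-\log f(z)$. The constants implied
by $O(\cdot)$ depend only on $f$ and $p$. We have $|W|=O(L^2)$ by
\eqref{crude}, and $\re W\geq0$ because $f$ is continuous and $f(0)=0$.
Consider the rectangle $R=[0,L]+i[-\pi,\pi]$, its vertical sides $V_0$ and
$V_L$, and the quantity
\[
\omega=\diam F(V_0)+\diam F(V_L).
\]
Note that $0\in F(V_0)$ and $W\in F(V_L)$. Lemma \ref{key} and \eqref{mean},
applied to the two halves of $V_L$, show that $\omega=O(L)$.

We estimate three integrals over $R$. The image of each horizontal segment
joining $V_0$ to $V_L$ has length at least $|W|-\omega$, so by (a)
\begin{equation}\label{one}
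\int_R|DF|\geq2\pi(|W|-\omega)_+,
\end{equation}
where $x_+=\max\{x,0\}$. The function $\re F=-\log|f(e^{-\zeta})|$ has period
$2\pi i$, and it has no local extrema because $F$ is open. Its extreme values
on $R$ are thus attained on $V_0\cup V_L$. Hence
$-\omega\leq\re F\leq\re W+\omega$ on $R$, and \eqref{area} yields
\begin{equation}\label{two}
\int_RJ_F\leq2\pi(\re W+2\omega).
\end{equation}
Finally, $x\leq e^x$ with $x=pK-2s+\log L$ gives
$pK\leq 2s-\log L+Le^{pK-2s}$, so that
\begin{equation}\label{three}
\int_RK\leq2\pi A,\qquad\text{where } A=2\Lambda+\frac{IL}{2\pi p}.
\end{equation}

By the Cauchy--Schwarz inequality, \eqref{one}--\eqref{three} imply
\[
|W|^2-2\omega|W|\leq(|W|-\omega)_+^2\leq A(\re W+2\omega).
\]
Completing the square, we find
\[
\left|W-\frac A2\right|^2\leq\frac{A^2}{4}+2\omega(A+|W|)
\leq\left(\frac A2+\frac{2\omega(A+|W|)}{A}\right)^2.
\]
Here $A/2=\Lambda+O(L)$, $|W|/A=O(1)$ and $\omega=O(L)$. Therefore
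$|W-\Lambda|\leq\Lambda+CL$, which is \eqref{disc}. As soon as
$\log L\geq2pC$, it follows that
\[
|\arg f(z)|\leq\Lambda+CL\leq\frac{L^2}{2p}
\qquad\text{and}\qquad
\log\frac1{|f(z)|}\leq2\Lambda+CL\leq\frac{L^2}{p}.
\]

To see that the constants are optimal we use a slight variant of the examples
in \cite{H1}. Let $\alpha>0$ and $\re\beta=1$. Put $g(0)=0$, $g(z)=z$ for
$|z|\geq1$, and
\[
g(z)=\frac{z}{|z|}\,e^{-\beta(s+\alpha s^2)},\qquad s=\log\frac1{|z|},
\qquad 0<|z|<1.
\]
This is a sense-preserving homeomorphism which fixes $0$ and $1$. For $s>0$ it
takes the form $G(s+i\theta)=\beta(s+\alpha s^2)+i\theta$ in logarithmic
coordinates. With $k=1+2\alpha s$ we have $J_G=k$ and
$|DG|^2\leq|\beta|^2k^2+1$. Thus $|Dg|=e^{-\alpha s^2}|DG|$ is bounded, so $g$
is Lipschitz, and
\[
K_g\leq|\beta|^2k+1=|\beta|^2+1+2\alpha|\beta|^2\log\frac1{|z|}
\]
in the unit disc. Hence $e^{pK_g}$ is locally integrable whenever
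$\alpha|\beta|^2<1/p$. The choice $\beta=1+i$ allows any
$\alpha<\frac1{2p}$ and gives $|\arg g(r)|\geq\alpha\log^2\frac1r$. The choice
$\beta=1$ allows any $\alpha<\frac1p$ and gives
$|g(r)|\leq\exp(-\alpha\log^2\frac1r)$.
\end{proof}

The same computation recovers the observation of \cite{H1} that weak
compression forces slow rotation. Let $m=\min_{|w|=|z|}|f(w)|$. For large $L$
we have $-O(1)\leq\re F\leq\log\frac1m$ on $R$, so the right-hand side of
\eqref{two} may be replaced by $2\pi\log\frac1m+O(1)$. Since $A\leq L^2/p$ for
large $L$, $\omega=O(L)$ and $m\to0$, combining this with \eqref{one} and
\eqref{three} gives
\[
|\arg f(z)|\leq(1+o(1))\left(\frac1p\log\frac1m\right)^{1/2}\log\frac1{|z|}
\qquad\text{as } z\to0.
\]

\end{document}
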